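# Always Valid Inference up to an Additive Constant: Mixture Tests Are Efficient and Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johari, Pekelis and Walsh justify always valid p-values built from the mixture sequential probability ratio test (mSPRT) by a first-order efficiency theorem, in which the level $\alpha$ tends to zero and the user's horizon grows like $\log(1/\alpha)$. We replace this limit by inequalities that hold for every level $\alpha\le 1/2$, every horizon and every mixing distribution, and whose error is additive. We also prove a converse. Every sequential test is matched by a single mSPRT, at all effect sizes and all horizons at once, up to a constant multiple of the sample size needed to distinguish the effect from the null. The constant is the same for all one-parameter exponential families. The error has the optimal order, and the converse needs an initial randomization that spends the level lost to overshoot. Finally, for normal data at a fixed level, we extend Farrell's iterated-logarithm bound to an exact expansion with vanishing remainder.

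## 1. Introduction

An experimenter who watches an A/B test stops when the evidence is convincing or when her patience runs out. Johari, Pekelis and Walsh (2015), henceforth JPW, model her by a level $\alpha$ and a horizon $M$, neither of which the platform knows. They propose reporting the p-value of an mSPRT. Their main result, Theorem 2, concerns the limit $\alpha\to0$ with $M=O(\log(1/\alpha))$. It says that no rule of at least equal power shortens the run-length at every effect size by a fixed proportion.

This leaves much undecided. The limit gives no rate and says nothing about a fixed level, a long horizon or a very small effect. It also does not say whether a platform loses anything by considering only mixtures. We therefore ask: *how much can an arbitrary sequential test gain over a mixture test?*

We measure the gain in units of $1/\eta(\theta)$, where $\eta(\theta)$ is the squared Hellinger distance between the alternative $\theta$ and the null. Up to a constant factor, this is the sample size that separates the two with constant error probabilities. It does not depend on $\alpha$ or $M$. Our contributions are the following.

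1. *Every mixture is efficient.* Fix any mixing distribution $H$ and any competing rule. Apart from a factor $1-\alpha$, the competitor saves more than $C(1+x)$ units only on a set of effects of $H$-probability at most $e^{-x}$ (Theorem 1). In the setting of JPW, this improves $1-o(1)$ to $1-O(1/\log(1/\alpha))$ and removes the upper bound on $M$ (Corollary 1).

2. *Mixtures form a complete class.* For every rule there is an mSPRT, randomized at time zero to have size exactly $\alpha$, whose expected run-length exceeds that of the rule by at most $C$ units. This holds at every effect size and every horizon (Theorem 2). The additive term and the randomization are both necessary (Proposition 2).

3. *The exact cost of small effects.* For $N(\theta,1)$ data and fixed $\alpha$, the best expected run-length that can be guaranteed as $\theta\to0$ is
$$\frac{2(1-\alpha)}{\theta^2}\Big[\log\log\tfrac1{|\theta|}+\tfrac52\log\log\log\tfrac1{|\theta|}+\tfrac12\log\tfrac{4e}{\pi}+o(1)\Big],$$
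and a randomized mSPRT attains it (Theorem 3).

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 treats efficiency and completeness, Section 5 treats small effects, and Section 6 concludes. Proofs are in the appendices.

## 2. Related work

### 2.1. Optimality of mixture rules

The mSPRT goes back to Robbins (1970). Pollak and Siegmund (1975) expanded its expected sample size as $\alpha\to0$.

The closest predecessors of Theorem 1 are the following. Pollak (1978) showed that mixture rules with smooth mixing densities are almost optimal as $\alpha\to0$, for effects in a compact interval away from the null. Fellouris and Tartakovsky (2012) sharpened the minimax form of that result to an $o(1)$ error and also treated finite alternatives. Lerche (1986) proved approximate Bayes optimality for Brownian motion without an indifference zone. These results concern untruncated tests and regular or discrete mixing distributions. They can be finer than ours for their own scalar criteria. Our bounds are nonasymptotic, allow any mixing distribution, and compare whole run-length profiles at all horizons.

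Ramdas et al. (2020) and Clerico (2026) give complete classes consisting of general nonnegative martingales. Mixtures of i.i.d. likelihood ratios form a much smaller class, and we know of no earlier completeness theorem for them with a uniformly bounded error. Clerico et al. (2026) and Taga et al. (2026) design tests for a known deadline or time preference.

### 2.2. Tests of power one

Recent work determines first-order rates in very general models (Agrawal et al. 2025, Ramdas 2026, Degenne and Serré 2026). Deep and Agrawal (2026) study the fluctuations of first-order optimal tests.

At a fixed level, Farrell (1964) found the leading term $2P_0(\tau=\infty)\theta^{-2}\log\log(1/|\theta|)$ of the expected sample size; see also Robbins and Siegmund (1974). Agrawal et al. (2025) and Saha and Ramdas (2026) obtain this order in nonparametric problems. The former list higher-order optimality as an open direction. Theorem 3 settles it for normal data at a fixed level, using a mixing density from the family of Robbins and Siegmund (1970).

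### 2.3. Borrowed tools

Bounding the affinity of a mixture by tests on blocks is due to Le Cam (1973). The averaging step in Theorem 1 is in the spirit of competitive optimality (Bell and Cover 1980). The first-order condition in Lemma 2 adapts the reverse information projection (Li 1999, Grünwald et al. 2024), which we apply to the alternatives instead of the null. Repeating a test on later data is a familiar device (Lorden 1971). Fischer and Ramdas (2026) recover the level lost to overshoot by other means.

## 3. Preliminaries

The observations $X_1,X_2,\dots$ are i.i.d. under the null $P_0$ or under an alternative $P_\theta$, $\theta\in\Theta$. The set $\Theta$ excludes the null. We assume that the law of $X_1$ under $P_\theta$ is absolutely continuous with respect to its null law. We write $L_n^\theta$ for the likelihood ratio of $n$ observations, assumed jointly measurable in $\theta$ and the data. Put
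$$\eta(\theta)=1-E_0\sqrt{L_1^\theta}\in(0,1).$$
For $N(\theta,1)$ against $N(0,1)$, we have $\eta(\theta)=1-e^{-\theta^2/8}$.

**Decision rules.** A rule $(T,\delta)$ stops at time $T$ and rejects if $\delta=1$. It may be randomized. Its *rejection time* $\tau$ equals $T$ when $\delta=1$ and is infinite otherwise. Its size is $P_0(\tau<\infty)$, and it has level $\alpha$ if its size is at most $\alpha$. A user with horizon $M$ who waits for $\tau$ has run-length $\tau\wedge M$ and power $P_\theta(\tau\le M)$.

**The mSPRT.** For a probability distribution $H$ on $\Theta$, let
$$T^H(\alpha)=\inf\Big\{n:\int L_n^\theta\,H(d\theta)\ge1/\alpha\Big\},$$
with $T^H(0)=\infty$. By Ville's inequality this rule has level $\alpha$, but its size is usually smaller.

For $\alpha'\le\alpha$, the *completion of $T^H(\alpha')$ to size $\alpha$* rejects at time zero with probability $\pi_0$ and otherwise runs $T^H(\alpha')$. Here $\pi_0\in[0,\alpha]$ is chosen so that the size is exactly $\alpha$.

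**The model.** For $j\ge0$ define the *shell* $\Theta_j=\{\theta:2^{-j-1}<\eta(\theta)\le2^{-j}\}$. We make one assumption.

> **(T)** There is an integer $D\ge1$ such that, for each $j$, some test $\varphi_j$ based on $n_j=D2^j$ observations has Type I error at most $1/8$ and Type II error at most $1/8$ throughout $\Theta_0\cup\dots\cup\Theta_j$.

In the setting of JPW this is no restriction.

**Proposition 1.** *Let $L_1^\theta=\exp\{(\theta-\theta_0)t(X_1)-\psi(\theta)+\psi(\theta_0)\}$ be a nondegenerate one-parameter exponential family. Let $\Theta$ be any set of natural parameters other than $\theta_0$. Then (T) holds with $D=6$.*

Throughout, $C$ denotes a constant that depends only on $D$ and may change from line to line. For one-parameter exponential families it is therefore absolute.

## 4. Efficiency of the mSPRT at every level and horizon

### 4.1. Every mixture is efficient

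A competitor tuned to one effect size can beat a diffuse mixture there. Our first theorem says that it can do so by a wide margin only on a small set of effects.

**Theorem 1.** *Assume (T) and let $0<\alpha\le1/2$. Let $H$ be any distribution on $\Theta$, and let $\tau$ be the rejection time of any level-$\alpha$ rule. There is a function $\Delta:\Theta\to[0,\infty]$ with*
$$H\{\Delta>x\}\le e^{-x}\qquad\text{for all }x\ge0$$
*such that, for all $\theta\in\Theta$, $x\ge0$ and $M\in\{1,2,\dots,\infty\}$,*
$$P_\theta\Big(\tau<\infty,\ T^H(\alpha)>\tau+\frac{C(1+\Delta(\theta)+x)}{\eta(\theta)}\Big)\le\alpha+e^{-x},\tag{1}$$
$$(1-\alpha)\,E_\theta[T^H(\alpha)\wedge M]\le E_\theta[\tau\wedge M]+\frac{C(1+\Delta(\theta))}{\eta(\theta)}.\tag{2}$$

Inequality (1) compares the two rules on the same data, so it also controls power. An mSPRT user who extends her horizon by $C(1+\Delta+x)/\eta$ has at least the competitor's power, less $\alpha+e^{-x}$. The term $\alpha$ reflects the fact that a competitor may reject without looking at the data.

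JPW also admit competitors that give up before time $M$, provided that they lose no power. Write $\rho(\theta)=E_\theta T/M$ and $\nu(\theta)=P_\theta(\delta=1)$. Write $\rho^H$ and $\nu^H$ for the same quantities for the mSPRT truncated at $M$, and let $I(\theta)=E_\theta\log L_1^\theta$.

**Corollary 1.** *Consider a one-parameter exponential family on an open interval, and let $H$ have a positive continuous density. Fix $\varepsilon>0$ and a compact set $\mathcal K$ of non-null effects. There is a constant $C'$ with the following property for all small $\alpha$ and all finite $M\ge(1+\varepsilon)\log(1/\alpha)/\min_{\mathcal K}I$. Every level-$\alpha$ rule with $T\le M$ and $\nu\ge\nu^H$ on $\mathcal K$ satisfies*
$$\frac{\rho(\theta)}{\rho^H(\theta)}\ge1-\frac{C'(1+\Delta(\theta))}{\log(1/\alpha)},\qquad\theta\in\mathcal K,$$
*where $\Delta$ is given by Theorem 1.*

If $H(\mathcal K)>0$, some $\theta\in\mathcal K$ has $\Delta(\theta)\le\log(2/H(\mathcal K))$. Thus, whenever some effect is detectable within the horizon, the corollary contains the conclusion of JPW with a rate.

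One point of interpretation is needed. The proof in JPW exhibits a single effect at which the competitor is no faster, and we have described their theorem accordingly. Their formal definition of efficiency instead takes the infimum of $\rho/\rho^H$ over all effects. Proposition 2(c) shows that this stronger reading is false, so an exceptional set cannot be avoided.

### 4.2. Mixtures form a complete class

If the mixture may be chosen after the competitor, the exceptional set disappears. After completion, so does the factor $1-\alpha$.

**Theorem 2.** *Assume (T), let $0<\alpha\le1/2$, and let $\tau$ be the rejection time of any level-$\alpha$ rule. There is a countably supported distribution $H$ for which (1) and (2) hold with $\Delta\equiv0$. Moreover, for some $\alpha'\le\alpha$, the completion $T^*$ of $T^H(\alpha')$ to size $\alpha$ satisfies*
$$E_\theta[T^*\wedge M]\le E_\theta[\tau\wedge M]+\frac{C}{\eta(\theta)}\qquad\text{for all }\theta\in\Theta\text{ and all }M\le\infty.\tag{3}$$

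The competitor may be a generalized likelihood ratio test, a betting strategy, a group sequential design, or a rule optimized for one horizon. In each case a single mixture matches it for every user of level $\alpha$.

The mixture in Theorem 2 depends on the level. Mixtures for different levels can be nested, which gives a statement about p-values.

**Corollary 2.** *Assume (T). Let $(p_n)$ be any always valid p-value process, and let $\tau(\alpha)=\inf\{n:p_n\le\alpha\}$. There is a nested family $T^\circ(\alpha)$ of level-$\alpha$ mSPRTs, with mixing distributions depending on $\alpha$, such that*
$$(1-2\alpha)\,E_\theta[T^\circ(\alpha)\wedge M]\le E_\theta[\tau(\alpha)\wedge M]+C/\eta(\theta)$$
*for all $\alpha\le1/2$, $M$ and $\theta$.*

By Theorem 1 of JPW, this family defines an always valid p-value process.

### 4.3. What cannot be improved

**Proposition 2.**

*(a) There is an absolute constant $c>0$, and there are Bernoulli models with a single alternative and arbitrarily small $\eta$, in which (2) and (3) fail for all small $\alpha$ if the last term is replaced by $c/\eta$.*

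*(b) For $N(\theta,1)$ data with null $\theta=0$ and any $\alpha\le1/2$, there is a level-$\alpha$ rule such that every $H$ satisfies*
$$\sup_{\theta,\,M<\infty}\ \eta(\theta)\big\{E_\theta[T^H(\alpha)\wedge M]-E_\theta[\tau\wedge M]\big\}=\infty.$$
*Hence (3) is false without completion.*

*(c) For the same data, take $H=N(0,1)$ and $M=\lceil\log(1/\alpha)\rceil$. As $\alpha\to0$, there are level-$\alpha$ rules with $T\le M$, with $\nu\ge\nu^H$ everywhere, and with $\inf_\theta\rho(\theta)/\rho^H(\theta)\le1/2+o(1)$.*

## 5. Small effects at a fixed level

Theorem 2 reduces the design of a test to the choice of a mixture. For small normal effects we can identify an optimal choice exactly. Put
$$s(\theta)=\log\log\frac1{|\theta|},\qquad f(\theta)=s(\theta)+\frac52\log s(\theta),\qquad c^*=\frac12\log\frac{4e}{\pi},$$
$$h(\theta)=\frac{1}{2|\theta|\,\log(1/|\theta|)\,s(\theta)^2}.$$
For small $t$ we have $\int_{|\theta|\le t}h=1/s(t)$.

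**Theorem 3.** *Let the data be $N(\theta,1)$, with null $\theta=0$. Every rejection time $\tau$ with $q=P_0(\tau=\infty)>0$ satisfies*
$$\limsup_{\theta\to0}\Big\{\frac{\theta^2E_\theta\tau}{2q}-f(\theta)\Big\}\ge c^*.$$
*Equality holds for $\tau=T^H(\alpha)$, for any $\alpha\in(0,1)$, whenever the measure $\alpha H$ has density $h$ in a neighborhood of zero.*

A level-$\alpha$ rule has $q\ge1-\alpha$. Completion multiplies $E_\theta\tau$ and $q$ by the same factor. The completed mSPRT therefore attains the expansion stated in the introduction, and no level-$\alpha$ rule improves on it for all small $\theta$.

The coefficient $5/2$ may be surprising, since a mixture with tail mass $s^{-\gamma}$ has a boundary with coefficient $3/2+\gamma$ for any $\gamma>0$. The explanation is that level reserved for still smaller effects is unavailable for lucky early rejections. This adds a term of order $s^{1-\gamma}$, so the best choice is $\gamma=1$.

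## 6. Conclusion

Up to an additive constant in Hellinger units, completed mixture tests achieve every run-length profile that any rejection time achieves. This holds at each fixed level $\alpha\le1/2$, uniformly over effects and horizons.

We have not optimized $C$, and the mixture in Theorem 2 is obtained by a variational argument, not by a formula. Our null is also simple. The two-stream normal model of JPW is covered at each fixed value of its nuisance mean. A counterpart of Theorem 2 for general composite nulls, including two Bernoulli streams, remains open.

## Appendix A. Proofs of Theorems 1 and 2

The proof splits the competitor into one test per shell, with sizes summing to at most $3\alpha$. It then shows that a mixture on each shell catches up with the corresponding test.

For a finite measure $\mu$ on $\Theta$, write $|\mu|$ for its mass and $\mu_j$ for its restriction to $\Theta_j$. Put
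$$\Lambda_n^\mu=\int L_n^\theta\,\mu(d\theta),\qquad T^\mu=\inf\{n:\Lambda_n^\mu\ge1\}.$$
Thus $T^H(\alpha)=T^{\alpha H}$. The Hellinger affinity of $k$ observations is $(1-\eta)^k$. Hence any event $A$ determined by at most $m$ observations and independent randomization satisfies
$$|P_\theta(A)-P_0(A)|\le\sqrt{2m\,\eta(\theta)}.\tag{4}$$

### A.1. Mixtures on a shell

**Lemma 1.** *(a) If $\mu$ is supported on $\Theta_j$, $\sigma$ is a stopping time and $k\ge0$ is an integer, then*
$$E_0\big[(\Lambda^\mu_{\sigma+kn_j})^{1/2};\sigma<\infty\big]\le2^{-k/2}\sqrt{|\mu|\,P_0(\sigma<\infty)}.$$

*(b) If $\mu$ is any measure on $\Theta$ with $|\mu|\le1$, and $m,y\ge0$, then*
$$P_0(m<T^\mu<\infty)\le\sum_{i:\,n_i>2^{-y}m}\ \int_{\Theta_i}P_\theta(T^\mu>m)\,\mu(d\theta)+C2^{-y}.$$

*Proof.* (a) Let $G$ be a probability distribution on $\Theta_j$. Apply Cauchy–Schwarz separately on the events that $\varphi_j$ rejects and accepts. This gives $E_0(\Lambda_{n_j}^G)^{1/2}\le2/\sqrt8=2^{-1/2}$.

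Given the first $t$ observations, $\Lambda^\mu_{t+n_j}/\Lambda^\mu_t$ is such a mixture, with $G$ the posterior. So each further block multiplies the expectation by at most $2^{-1/2}$. The case $k=0$ follows from Cauchy–Schwarz and $E_0[\Lambda^\mu_\sigma;\sigma<\infty]\le|\mu|$.

(b) By Ville's inequality applied conditionally, the left side is at most $E_0[1\wedge\Lambda^\mu_{\lfloor m\rfloor};T^\mu>m]$. Split $\Lambda^\mu$ by shells.

For the shells in the displayed sum, bound $1\wedge z$ by $z$ and change measure. For the others, bound $1\wedge z$ by $\sqrt z$. By (a) and the supermartingale property of $\sqrt{\Lambda}$, these contribute at most $\sum_{l\ge0}2^{-\lfloor2^{y+l}\rfloor/2}\le C2^{-y}$. ∎

**Lemma 2.** *Fix a nonempty shell $\Theta_j$ and a stopping time $\sigma$, and let $\beta=P_0(\sigma<\infty)$. For $\theta\in\Theta_j$ and a finite measure $\mu$ on $\Theta_j$, put*
$$\Phi(\theta;\mu)=\sum_{k\ge0}2^{k/4}E_\theta\big[(\Lambda^\mu_{\sigma+kn_j})^{-1/2};\sigma<\infty\big].$$

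*(a) $P_\theta(\sigma<\infty,\ T^\mu>\sigma+kn_j)\le2^{-k/4}\Phi(\theta;\mu)$.*

*(b) $\int\Phi(\theta;\mu)\,\mu(d\theta)\le7\sqrt{\beta|\mu|}$.*

*(c) Some countably supported distribution $G$ on $\Theta_j$ has $\Phi(\theta;G)\le8\sqrt\beta$ for every $\theta\in\Theta_j$.*

*Proof.* Part (a) is Markov's inequality, since $\Lambda^\mu_{\sigma+kn_j}<1$ on the event in question.

For (b), define
$$\Psi(\mu)=\sum_{k\ge0}2^{k/4}E_0\big[(\Lambda^\mu_{\sigma+kn_j})^{1/2};\sigma<\infty\big].$$
A change of measure and Fubini's theorem give $\int\Phi\,d\mu=\Psi(\mu)$. Lemma 1(a) gives $\Psi(\mu)\le7\sqrt{\beta|\mu|}$.

For (c), if $\beta=0$ then $\Phi\equiv0$, so assume $\beta>0$. The countably supported distributions on $\Theta_j$ form a complete metric space under the $\ell^1$ norm. On this space $\Psi$ is bounded. It is also continuous, because
$$|\Psi(G)-\Psi(G')|\le\Psi(|G-G'|)\le7\sqrt{\beta\|G-G'\|_1},$$
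where $|G-G'|$ here denotes the variation measure.

Ekeland's (1974) principle states that, for a bounded continuous function $\Psi$ on a complete metric space and any $\varepsilon>0$, there is a point $G$ with $\Psi(G')\le\Psi(G)+\varepsilon\,d(G,G')$ for all $G'$. Take $G'=(G+t\delta_\theta)/(1+t)$, where $\delta_\theta$ is a point mass. Since $\Psi$ is homogeneous of degree $1/2$,
$$\Psi(G+t\delta_\theta)\le\sqrt{1+t}\,\big(\Psi(G)+2\varepsilon t\big).$$

Subtract $\Psi(G)$, divide by $t$, and let $t\downarrow0$. By concavity, monotone convergence and a change of measure, the left side tends to $\Phi(\theta;G)/2$. Hence $\Phi(\theta;G)\le\Psi(G)+4\varepsilon$. Now take $\varepsilon=\sqrt\beta/4$. ∎

### A.2. Splitting the competitor among shells

Fix a level-$\alpha$ rejection time $\tau$, with $\alpha\le1/2$, and let $F(m)=P_0(\tau\le m)$. The next lemma attributes each rejection to the shells, using only data already seen.

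**Lemma 3.** *There are weights $w_0,w_1,\dots\ge0$, determined at time $\tau$, that sum to one on $\{1\le\tau<\infty\}$ and vanish otherwise. With $\alpha_i=E_0w_i$, so that $\sum_i\alpha_i\le\alpha$, they satisfy the following.*

*(a) For $m,y\ge0$,*
$$\sum_{i:\,n_i>2^ym}\alpha_i\le P_0(m<\tau<\infty)+C2^{-y}.$$

*(b) For $\theta\in\Theta_j$ and $x\ge0$,*
$$P_\theta(\tau<\infty,\ w_j<4^{-x})\le F(n_j2^{-x})+C2^{-x/2}.$$

*Proof.* Cut the data into consecutive blocks of lengths $n_0,n_1,\dots$. The first $k$ blocks end at time $n_k-D$. Let $\xi_i=-1$ if $\varphi_i$ rejects on block $i$, and $\xi_i=+1$ otherwise. The $\xi_i$ are independent.

On $\{1\le\tau<\infty\}$, let $K$ be the number of blocks completed by time $\tau$. Put $\xi_i'=\xi_i$ for $i<K$ and $\xi_i'=-1$ for $i\ge K$. Define
$$S_k=\sum_{i<k}\xi_i',\qquad w_k=2^{S_k}\Big/\sum_{l\ge0}2^{S_l}.$$

(a) We have $w_i\le2^{K-i}$ for every $i$. On $\{1\le\tau\le m\}$ we also have $n_K\le\tau+D\le(D+1)m$. On this event, the weights with $n_i>2^ym$ therefore sum to at most $2(D+1)2^{-y}$.

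(b) Let $B=\{n_j2^{-x}<\tau<\infty\}$ and $r=\lceil x\rceil+\lceil\log_2(128D)\rceil$. On $B$ we have $K\ge j-r$. We bound the terms of $1/w_j=\sum_l2^{S_l-S_j}$ on $B$ in three ranges.

- If $l\ge j$, the term is at most $\prod_{j\le i<l}2^{\xi_i}$, because $\xi'_i\le\xi_i$. For $i\ge j$, (T) gives $P_\theta(\xi_i=1)\le1/8$. The product thus has mean at most $(11/16)^{l-j}$.
- If $j-r<l<j$, the term is at most $2^{j-l}$.
- If $0\le l\le j-r$, the term is at most $2^r\prod_{l\le i<j-r}2^{-\xi_i}$. For these $i$, (4) gives $P_\theta(\xi_i=-1)\le1/8+\sqrt{2D2^{-r}}\le1/4$. The bound thus has mean at most $2^r(7/8)^{j-r-l}$.

Summing gives $E_\theta[1/w_j;B]\le C2^x$. By Markov's inequality, $P_\theta(B,\ w_j<4^{-x})\le C2^{-x}$. Finally, (4) gives $P_\theta(\tau\le n_j2^{-x})\le F(n_j2^{-x})+C2^{-x/2}$. ∎

**Lemma 4.** *For each $j$ there are stopping times $\tau_j$ and $\tau_j^+$, of sizes at most $\alpha_j$ and $2\alpha_j$, with the following properties for $\theta\in\Theta_j$.*

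*(a) For $x\ge0$,*
$$P_\theta\big(\tau<\infty,\ \tau_j>\tau+C(1+x)n_j\big)\le\alpha+e^{-x}/2.$$

*(b) For finite $M$, the number $V=E_\theta[\tau_j^+\wedge M]/n_j$ satisfies*
$$\int_0^V\big[1-F(n_j2^{-x/4})\big]\,dx\le\frac{E_\theta[\tau\wedge M]}{n_j}+C.\tag{5}$$

*Proof.* After time $\tau$, apply $\varphi_j$ to successive fresh blocks of length $n_j$. Let $Y_k$ be the number of rejections minus the number of acceptances in the first $k$ blocks. Define
$$N=\inf\{k\ge0:2^{Y_k}w_j\ge1\},\qquad\tau_j=\tau+n_jN.$$
Under $P_0$, the process $2^{Y_k}$ is a supermartingale. Ville's inequality then gives $P_0(\tau_j<\infty)\le E_0w_j=\alpha_j$.

Under $P_\theta$, we have $E_\theta2^{-Y_k}\le(11/16)^k\le2^{-k/2}$. Put $Z=\log_4(1/w_j)$, and let $\mathcal G$ be the information used by the rule up to time $\tau$. On $\{\tau<\infty\}$,
$$P_\theta(N>k\mid\mathcal G)\le4^Z2^{-k/2},\qquad E_\theta[N\mid\mathcal G]\le4Z+5.$$

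By Lemma 3(b), for every $z\ge0$,
$$P_\theta(\tau<\infty,\ N>k)\le\alpha+C2^{-z/2}+4^z2^{-k/2}.$$
Choosing $z$, and then $k$, as large multiples of $1+x$ proves (a).

To define $\tau_j^+$, run copies of $\tau$ one after another. Each copy starts when the previous one rejects, and uses fresh data and fresh randomization. After each rejection, also run the check just described, with that copy's weight, in parallel with the later copies. Stop when any check succeeds. Under $P_0$, the $r$th copy starts with probability at most $\alpha^{r-1}$. The size is therefore at most $\alpha_j/(1-\alpha)\le2\alpha_j$.

On $\{\tau<\infty\}$ we have $\tau_j^+=\tau+\min(n_jN,\tilde\tau)$, where $\tilde\tau$ is a copy of $\tau_j^+$ independent of $\mathcal G$. The conditional mean of a minimum is at most the minimum of the conditional means. Hence
$$V\le\frac{E_\theta[\tau\wedge M]}{n_j}+5+E_\theta[\min(4Z,V);\tau<\infty].$$
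The last term equals $\int_0^VP_\theta(\tau<\infty,\ w_j<4^{-x/4})\,dx$. By Lemma 3(b), it is at most $\int_0^VF(n_j2^{-x/4})\,dx+C$. This proves (5). ∎

### A.3. Completing the proofs

Let $\hat\tau_j$ be a copy of $\tau_j^+$ run on the observations after time $n_j$, with fresh randomization. Put
$$\sigma_j=\min(\tau_j,\ n_j+\hat\tau_j),$$
which has size at most $3\alpha_j$. Given a finite measure $\mu$ and $\theta\in\Theta_j$, write $\Phi(\theta)$ for $\Phi(\theta;\mu_j)$ in Lemma 2, taken with $\sigma=\sigma_j$. Note that $T^\mu\le T^{\mu_j}$ and $n_j\le D/\eta(\theta)$.

Lemmas 2(a) and 4(a) give
$$P_\theta\big(\tau<\infty,\ T^\mu>\tau+C(1+\log^+\Phi(\theta)+x)\,n_j\big)\le\alpha+e^{-x}.\tag{6}$$

Next, on every sample path,
$$T^\mu\wedge M\le n_j+1\{T^\mu>n_j\}\,(\hat\tau_j\wedge M)+(T^\mu-\sigma_j)^+\,1\{\sigma_j<\infty\}.$$
The event $\{T^\mu>n_j\}$ is independent of $\hat\tau_j$. By Lemma 2(a), the last term has mean at most $n_j\sum_{k\ge0}\min\{1,2^{-k/4}\Phi(\theta)\}$. So for finite $M$,
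$$\frac{E_\theta[T^\mu\wedge M]}{n_j}\le P_\theta(T^\mu>n_j)\,V+C(1+\log^+\Phi(\theta)).\tag{7}$$

Since $F\le\alpha$, inequalities (5) and (7) imply
$$(1-\alpha)E_\theta[T^\mu\wedge M]\le E_\theta[\tau\wedge M]+\frac{C(1+\log^+\Phi(\theta))}{\eta(\theta)}.\tag{8}$$
Here and below, the case $M=\infty$ follows by monotone convergence.

*Proof of Theorem 1.* Take $\mu=\alpha H$. By Lemma 2(b) and Cauchy–Schwarz,
$$\int\Phi\,d\mu\le7\sum_j\sqrt{3\alpha_j|\mu_j|}\le14\alpha.$$
Thus $\int\Phi\,dH\le14$. Set $\Delta=\log^+(\Phi/14)$. Markov's inequality gives the tail bound for $\Delta$, and (6) and (8) give (1) and (2). ∎

*Proof of Theorem 2.* On each nonempty shell, let $\mu_j=\alpha_jG_j$, where $G_j$ is given by Lemma 2(c) for $\sigma_j$. The function $\Phi$ is homogeneous of degree $-1/2$ in the measure, and it vanishes on $\Theta_j$ when $\alpha_j=0$. Hence $\Phi(\theta)\le8\sqrt3\le14$ for every $\theta\in\Theta$.

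Put $\mu=\sum_j\mu_j$, $\alpha'=|\mu|\le\alpha$ and $H=\mu/\alpha'$. If $\alpha'=0$, take any point mass for $H$. Since $T^H(\alpha)\le T^H(\alpha')=T^\mu$, inequalities (6) and (8) give (1) and (2) with $\Delta\equiv0$.

Now let $T^*$ be the completion of $T^\mu$ to size $\alpha$. Multiplying (7) by $1-\pi_0$ gives
$$\frac{E_\theta[T^*\wedge M]}{n_j}\le P_\theta(T^*>n_j)\,V+C.\tag{9}$$

Fix $x\ge0$, and put $y=x/12$ and $m=n_j2^{-y}$. Since $T^*$ has size exactly $\alpha$, inequality (4) gives
$$P_\theta(T^*>n_j)\le P_\theta(T^*>m)\le1-\alpha+P_0(m<T^\mu<\infty)+C2^{-y/2}.$$

Apply Lemma 1(b), using $|\mu_i|\le\alpha_i$. Then apply Lemma 3(a) with $4^{-y}m=n_j2^{-x/4}$ in place of $m$. This yields
$$P_0(m<T^\mu<\infty)\le P_0(n_j2^{-x/4}<\tau<\infty)+C2^{-y}\le\alpha-F(n_j2^{-x/4})+C2^{-y}.$$

Therefore, for every $x\ge0$,
$$P_\theta(T^*>n_j)\le1-F(n_j2^{-x/4})+C2^{-x/24}.$$
Integrating over $x\in[0,V]$ and using (5) gives
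$$P_\theta(T^*>n_j)\,V\le E_\theta[\tau\wedge M]/n_j+C.$$
Together with (9), this proves (3). ∎

## Appendix B. Proofs of the propositions and corollaries

We use Wald's information bound. For a level-$\alpha$ rule with power $\nu(\theta)$, Wald's identity and data processing give
$$I(\theta)\,E_\theta T\ge\nu(\theta)\log(1/\alpha)-\log2.\tag{10}$$

*Proof of Proposition 1.* Let $b$ be the infimum of the alternatives $\theta>\theta_0$ with $\eta(\theta)>2^{-j-1}$, if there are any. By continuity, $\eta(b)\ge2^{-j-1}$.

Consider the test that rejects when $L^b_{n_j}\ge1$, with $n_j=6\cdot2^j$. Markov's inequality, applied to $(L^b_{n_j})^{\pm1/2}$, bounds its errors under $P_0$ and $P_b$ by $(1-\eta(b))^{n_j}\le e^{-3}$. By the monotone likelihood ratio property, the Type II error is no larger at any $\theta\ge b$.

Construct the same test on the other side of $\theta_0$, and reject if either test rejects. Both errors are then at most $2e^{-3}<1/8$. ∎

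*Proof of Corollary 1.* Since $\tau\wedge M\le T+M\,1\{\delta=0\}$ and $\nu\ge\nu^H$, inequality (2) gives
$$E_\theta T\ge(1-\alpha)E_\theta[T^H(\alpha)\wedge M]-M(1-\nu^H(\theta))-C(1+\Delta(\theta))/\eta(\theta).$$

Choose $r>0$ so small that, for $\theta\in\mathcal K$, the intervals $J=[\theta-r,\theta+r]$ lie in one compact set of parameters and satisfy $E_\theta\log L_1^{\theta'}\ge I(\theta)/(1+\varepsilon/2)$ for all $\theta'\in J$. Then $H(J)$ is bounded below. By Jensen's inequality,
$$\log\Lambda^H_M\ge\log H(J)+\frac1{H(J)}\int_J\log L_M^{\theta'}\,H(d\theta').$$

The right side has variance $O(M)$. For small $\alpha$, its mean exceeds $\log(1/\alpha)$ by a positive multiple of $M$. Chebyshev's inequality therefore gives $M(1-\nu^H)=O(1)$, uniformly on $\mathcal K$.

By (10), $E_\theta[T^H(\alpha)\wedge M]$ is then at least a positive multiple of $\log(1/\alpha)$. Dividing the first display by this expectation proves the claim. ∎

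*Proof of Corollary 2.* For $k\ge1$, the rule $\tau(2^{-k})$ has level $2^{-k}$ by Theorem 1 of JPW. Let $\mu^{(k)}$ be the measure constructed for it in the proof of Theorem 2, so that $|\mu^{(k)}|\le2^{-k}$.

For $2^{-k-1}<\alpha\le2^{-k}$, set $T^\circ(\alpha)=T^\mu$ with $\mu=\frac14\sum_{i\ge k}\mu^{(i)}$. For $\alpha>1/2$, set $T^\circ(\alpha)=T^\circ(1/2)$. These rules are nested and have level $\alpha$.

Since $\mu\ge\mu^{(k)}/4$, we have $\Phi\le28$ for the competitor $\tau(2^{-k})$. Apply (8) at level $2^{-k}<2\alpha$, and use $\tau(2^{-k})\le\tau(\alpha)$. ∎

*Proof of Proposition 2.* (a) Let the success probability be $\frac12-\varepsilon$ under the null and $\frac12+\varepsilon$ under the single alternative $\theta$. Take $\varepsilon$ so small that the steps of $\log L_n^\theta$ have size at most $0.1$ and $k=\lfloor1/(32\eta)\rfloor\ge1$.

Let $U$ and $U'$ be the first times that $L^\theta_n$ reaches $1/\alpha$ and $1/(2\alpha)$, respectively. Let $M$ be the largest integer with $P_\theta(U'\le M)\le1/2$. Put $\tau=U'$ if $U'\le M$, and $\tau=\infty$ otherwise. A change of measure shows that $\tau$ has size at most $2\alpha\cdot\frac12=\alpha$.

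At time $U'$, the log-likelihood ratio is at least $1/2$ below $\log(1/\alpha)$. By Ville's inequality and (4), it gains $1/2$ within $k$ further steps with probability at most $e^{-1/2}+1/4<0.9$. The central limit theorem for first passage times gives $P_\theta(U'\le M-k)\to1/2$ as $\alpha\to0$. Hence
$$E_\theta[U\wedge M]-E_\theta[\tau\wedge M]\ge k/20-o(1).$$

Every mSPRT with $\alpha'\le\alpha$ stops no earlier than $U$. Completion, or the factor $1-\alpha$, changes the expectation by at most $\alpha M\to0$. Since $k\ge1/(64\eta)$, the claim follows.

(b) Let $\tau=0$ with probability $\alpha$, and $\tau=\infty$ otherwise. Write $T=T^H(\alpha)$. With positive probability $\Lambda_1^H>1/\alpha$, so optional stopping shows that $a=P_0(T<\infty)$ is strictly less than $\alpha$.

Fix $A>0$, put $M=\lfloor A/\theta^2\rfloor$, and let $\theta\to0$. For fixed $m$, Cauchy–Schwarz gives
$$P_\theta(m<T\le M)\le e^{A/2}P_0(m<T<\infty)^{1/2},$$
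while $P_\theta(T\le m)\to P_0(T\le m)$. Letting $m\to\infty$ gives $\limsup P_\theta(T\le M)\le a$. The supremum in (b) is therefore at least $(\alpha-a)A/8$, and $A$ is arbitrary.

(c) Put $\lambda=\log(1/\alpha)$. The competitor rejects at time 1 if $|X_1|\ge1.5\sqrt\lambda$, and otherwise follows the truncated mSPRT. It has at least the same power everywhere.

By (10), $\nu^H(\theta)\le1/2$ for $|\theta|\le1/2$ and small $\alpha$. A change of measure then bounds the size of the truncated mSPRT by $\alpha\int\nu^H\,dH\le(1-c)\alpha$, for some $c>0$. The extra rejection adds at most $2\alpha^{9/8}$, so the competitor has level $\alpha$ when $\alpha$ is small.

At $\theta=1.7\sqrt\lambda$, its mean run-length is at most $1+Me^{-0.02\lambda}\to1$. Since $\Lambda_1^H=2^{-1/2}e^{X_1^2/4}$, the mSPRT stops at time 1 only if $|X_1|\ge2\sqrt\lambda$. Its mean run-length is therefore at least $2-o(1)$. ∎

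## Appendix C. Proof of Theorem 3

Fix $\varepsilon\in(0,1)$. All limits are as $\theta\to0$. Write $s=s(\theta)$, $f=f(\theta)$, and
$$m=m(\theta)=\lfloor\theta^{-2}s^{-3}\rfloor,\qquad n=n(\theta)=\lfloor2(1-\varepsilon)s\,\theta^{-2}\rfloor,\qquad W_k=\sum_{i\le k}(X_i-\theta).$$
Then $\log L_k^\theta=\theta W_k+k\theta^2/2$. By (4), $P_\theta$ and $P_0$ differ by at most $s^{-3/2}$ on events determined by time $m$.

### C.1. The lower bound

Suppose that $\theta^2E_\theta\tau\le2q(f+c)$ for all small $|\theta|$. We show that $c\ge c^*$. Define
$$y(\theta)=\frac{s}{q}\,P_0(n<\tau<\infty),\qquad\omega(\theta)=P_0(m<\tau\le n).$$
Note that $y/s\to0$. Call $\theta$ *good* if $\omega(\theta)\le e^{-(1-\varepsilon/2)s}$.

*Step 1: most effects are good.* Fix an integer $k$. If $m(\theta)<k\le n(\theta)$, then $s^{-3}<k\theta^2\le2s$. This forces $s=\log\log k+O(1)$ and confines $\log|\theta|$ to an interval of length $O(\log s)$. So the integral of $1/(|\theta|s^2)$ over these $\theta$ is bounded, uniformly in $k$.

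Since $h=1/(2|\theta|e^ss^2)$, Markov's inequality and Fubini's theorem give, as $t\to0$,
$$\int_{|\theta|\le t,\ \theta\text{ not good}}h\,d\theta\le e^{-\varepsilon s(t)/2}\int_{|\theta|\le t}\frac{\omega(\theta)}{2|\theta|s^2}\,d\theta=o(1/s(t)).\tag{11}$$

*Step 2: each good effect uses up level.* Let $\theta$ be good. Under $P_\theta$, the variable $\log L_n^\theta$ is normal, with mean at most $(1-\varepsilon)s$ and variance at most $2s$. Splitting according to whether it exceeds $(1-3\varepsilon/4)s$ gives
$$P_\theta(m<\tau\le n)\le e^{-\varepsilon s/4}+e^{-\varepsilon^2s/64}=o(s^{-2}).$$
Put $A=\{\tau>n\}$ and $p=P_\theta(A)$. It follows that $p\ge q(1+y/s)-o(1/s)$.

Wald's identities give $E_\theta W_\tau=0$ and $E_\theta W_\tau^2=E_\theta\tau$. By Cauchy–Schwarz,
$$|\theta E_\theta[W_\tau;A]|=|\theta E_\theta[W_\tau;\tau\le n]|\le|\theta|\sqrt m+|\theta|\sqrt{n\,P_\theta(m<\tau\le n)}=o(1).$$
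Consequently
$$E_\theta[\log L_\tau^\theta\mid A]\le\frac{q(f+c)}{p}+o(1)\le f+c-(1-\varepsilon)y+o(1).$$

Now let $g_\theta=\sqrt{\tau/2\pi}\,\exp(-W_\tau^2/2\tau)$. On $\{1\le\tau<\infty\}$, this integrates to one as a function of $\theta$. Moreover,
$$E_\theta[\log g_\theta\mid A]\ge\frac12\log\frac n{2\pi}-\frac{E_\theta\tau}{2np}\ge\frac12\log\frac{(1-\varepsilon)s}{\pi\theta^2}-\frac1{2(1-\varepsilon)}-o(1).$$

A change of measure and Jensen's inequality yield
$$E_0[g_\theta;\,n<\tau<\infty]=p\,E_\theta[g_\theta/L^\theta_\tau\mid A]\ge(1-o(1))\,q\,\gamma\,e^{(1-\varepsilon)y(\theta)}h(\theta),\tag{12}$$
uniformly over good $\theta$, where
$$\gamma=2\sqrt{\frac{1-\varepsilon}{\pi}}\ \exp\Big(-c-\frac1{2(1-\varepsilon)}\Big).$$

*Step 3: the level must suffice.* Let $Y(t)=\inf_{0<|\theta|\le t}y(\theta)$, which is finite. Integrate (12) over the good $\theta$ with $|\theta|\le t$. For these, $n(\theta)\ge n(t)$, so the left side integrates to at most $P_0(n(t)<\tau<\infty)=q\,y(t)/s(t)$. By (11),
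$$y(t)\ge(1-o(1))\,\gamma\,e^{(1-\varepsilon)Y(t)}.$$

Take the infimum over $t\le t_0$, using $Y(t)\ge Y(t_0)$ and the symmetry of $y$. As $t_0\to0$,
$$Y(t_0)\ge(1-o(1))\,\gamma\,e^{(1-\varepsilon)Y(t_0)}.$$
Since $ze^{-(1-\varepsilon)z}\le1/((1-\varepsilon)e)$ for all $z$, we obtain $\gamma\le1/((1-\varepsilon)e)$. Letting $\varepsilon\to0$ gives $2\pi^{-1/2}e^{1/2-c}\le1$, which is $c\ge c^*$. ∎

### C.2. The upper bound

Let $\mu=\alpha H$, $T=T^\mu$ and $q=P_0(T=\infty)$. We take $\theta>0$; the case $\theta<0$ is identical.

*Step 1: survival to time $m$.* Apply Lemma 1(b) with $2^y=s^2$. For small $\theta$, the shells in its sum lie in $\{|\theta'|\le\sqrt\theta\}$. This set has $\mu$-mass $(1+o(1))/s$.

On this set, $P_{\theta'}(T>m)\le q+o(1)$ uniformly. To see this, replace $m$ by a large fixed time and use (4). Hence $P_0(m<T<\infty)\le(q+o(1))/s$, and
$$P_\theta(T>m)\le q\Big(1+\frac{1+o(1)}s\Big).\tag{13}$$

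*Step 2: a random walk below $\log\Lambda^\mu$.* Put $\ell=m+n$ and $\zeta=(W_\ell-W_m)/\sqrt n$. Under $P_\theta$, $\zeta$ is standard normal and independent of the first $m$ observations. Define
$$\tilde\zeta=\zeta\,1\{|\zeta|\le s^{1/4}\},\qquad\tilde\theta=\theta+\tilde\zeta/\sqrt n.$$

Let $G$ be the law $N(\tilde\theta,1/n)$ conditioned to lie within $s^{1/4}/\sqrt n$ of $\tilde\theta$. It has mean $\tilde\theta$, variance at most $1/n$, and differential entropy $\frac12\log(2\pi e/n)+o(1)$. On its support, $h=(1+o(1))h(\theta)$ uniformly. Therefore
$$\int\log\frac{dG}{d\mu}\,dG=f+c^*-1+\tfrac12\log(1-\varepsilon)+o(1).$$
For small $\theta$ this is at most $b:=f+c^*-1$.

Since $\log L_k^{\theta'}=\theta'W_k+k[\theta^2-(\theta'-\theta)^2]/2$, Jensen's inequality gives, for every $k$,
$$\log\Lambda_k^\mu\ge\tilde\theta W_k+k\kappa-b,\qquad\text{where }\ \kappa=\frac{\theta^2}2-\frac{1+\tilde\zeta^2}{2n}>0.$$
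Thus $T\le T'$, where $T'$ is the first time $k\ge\ell$ at which $\tilde\theta W_k+k\kappa\ge b$.

*Step 3: the mean of $T'$.* Let $\mathcal F_\ell$ be generated by the first $\ell$ observations. Given $\mathcal F_\ell$, the process $\tilde\theta W_k+k\kappa$, $k\ge\ell$, is a normal random walk with drift $\kappa$ and steps of order $\theta$. Its mean overshoot is $O(\theta)$, because the normal law has decreasing mean residual life. By Wald's identity,
$$\kappa\,E_\theta[T'\mid\mathcal F_\ell]\le b-\tilde\theta W_\ell+(\tilde\theta W_\ell+\ell\kappa-b)^++O(\theta).$$
The positive part has mean $o(1)$. Indeed $\ell\kappa-b\le1-\varepsilon s$ and $\tilde\theta\le2\theta$, while $\theta W_\ell$ is centered normal with variance $O(s)$.

Next we use the two expansions
$$\tilde\theta W_\ell=\tilde\theta W_m+\theta\sqrt n\,\zeta+\tilde\zeta\zeta,\qquad\frac{\theta^2}{2\kappa}=1+(1+o(1))\frac{1+\tilde\zeta^2}{2(1-\varepsilon)s}.$$
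Since $b/s\to1$ and $\theta E_\theta|W_m|=o(1)$, they give
$$\frac{\theta^2}2E_\theta[T'\mid\mathcal F_\ell]\le b+\frac{1+\tilde\zeta^2}{2(1-\varepsilon)}-\theta\sqrt n\,\zeta-\tilde\zeta\zeta+R,\qquad E_\theta|R|=o(1).$$
Apart from $R$, the right side depends only on $\zeta$, and it has mean $b+\varepsilon/(1-\varepsilon)+o(1)$.

Finally, $T\le m+T'\,1\{T>m\}$, and $\{T>m\}$ is independent of $\zeta$. Using (13),
$$\frac{\theta^2E_\theta T}{2q}\le\Big(1+\frac{1+o(1)}s\Big)\Big(b+\frac\varepsilon{1-\varepsilon}+o(1)\Big)+o(1)=f+c^*+\frac{\varepsilon}{1-\varepsilon}+o(1).$$
Letting $\varepsilon\to0$ completes the proof. ∎
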